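\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\providecommand{\1}{}
\renewcommand{\1}{\mathds{1}}
\providecommand{\C}{}
\renewcommand{\C}{\mathscr{C}}
\providecommand{\G}{}
\renewcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}[1]{\mathrm{Mod}_{#1}}
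\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\tors}{\mathrm{tors}}

\title{A direct proof of the one-step torsion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balchin, Greenlees, Pol and Williamson showed that a suitable stable monoidal model category is Quillen equivalent to a model in which a local module is spliced to a torsion module over the completed unit. We prove their theorem by taking homotopy fibres of a commutative square in its two directions. The rows give the Quillen equivalence, and the columns identify the bifibrant objects. The argument produces a single Quillen equivalence, works for every smashing localization, and makes no use of compactness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a short proof that a tensor-triangulated category can be modelled by splicing local objects to torsion modules over the completed unit. The result is the main theorem of Balchin--Greenlees--Pol--Williamson~\cite{torsion1}. For the derived category of $\Z_{(p)}$, it says that a complex $M$ may be traded for the map $\Q_p\otimes M\to \Z/p^\infty\otimes M$ of complexes over the $p$-adic integers (the tensor products being derived). For rational circle-equivariant spectra, it is the first step in passing to the algebraic torsion model of~\cite{Greenlees99}.

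\subsection{The one-step context}
Let $\C$ be a stable monoidal model category as in Hypothesis~\ref{hyp}. We fix a smashing localization of its homotopy category, that is, a triangle
\[
\Gamma\1\longrightarrow\1\longrightarrow L\1 \qquad\text{with}\qquad \Gamma\1\otimes L\1\simeq 0,
\]
and we write $\Lambda\1=\uHom(\Gamma\1,\1)$ for the completed unit. In~\cite{torsion1} the category $h\C$ is rigidly-compactly generated, its Balmer spectrum is finite-dimensional and Noetherian, and $L$ comes from a specialization closed set of primes. This is a special case of our context; see Example~\ref{ex:family}.

\subsection{The torsion model}
The objects $L\1$, $\Lambda\1$ and $L\Lambda\1=\Lambda\1\otimes L\1$ are represented by monoids. Let $\cP$ be the category in which an object consists of an $L\1$-module $V$, a $\Lambda\1$-module $T$ and a $\Lambda\1$-linear map $L\Lambda\1\otimes_{L\1}V\to T$. Each $X\in\C$ gives an object $X_\tors$ of $\cP$, with $V\simeq LX$ and $T\simeq\Sigma\Gamma X$ when $X$ is cofibrant. The \emph{torsion model} $\C_t$ is the cellularization of $\cP$ at the objects $G_\tors$, where $G$ runs through a set of generators of $h\C$. The following statement contains~\cite[8.4, 8.7]{torsion1}, and is proved below as Theorem~\ref{thm:main}.

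\begin{thm*}
The functor $(-)_\tors\colon\C\to\C_t$ is a left Quillen equivalence. A bifibrant object of $\cP$ is bifibrant in $\C_t$ precisely when $\Gamma T\to T$ is an equivalence. Thus, up to equivalence, the objects of $h\C$ are described by:
\begin{itemize}
\item a module $V$ over $L\1$;
\item a torsion module $T$ over $\Lambda\1$;
\item a $\Lambda\1$-linear map $L\Lambda\1\otimes_{L\1}V\to T$.
\end{itemize}
\end{thm*}

The idea is as follows. Since $L\Lambda\1\otimes_{L\1}V$ is the free $\Lambda\1$-module on $V$, an object of $\cP$ is an arrow $V\to T$ of $\C$, and a morphism is a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
V \arrow[r,"\beta"] \arrow[d] & T \arrow[d]\\
V' \arrow[r,"\beta'"'] & T'.
\end{tikzcd}
\end{equation}
The cellular equivalences turn out to be the squares which are homotopy pullbacks. This condition can be tested on the fibres of the rows, and since $X$ is the fibre of $X_\tors$ we get the Quillen equivalence. It can also be tested on the fibres of the columns. If $T$ and $T'$ are torsion, then one of these fibres is local and the other is torsion, so they can only agree by vanishing. This identifies the bifibrant objects.

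\subsection{Relation to earlier work}
The proof in~\cite{torsion1} starts with a larger category of diagrams with three vertices. It shows that the cells are compact and applies the Cellularization Principle of Greenlees--Shipley~\cite{GScell}. It then transfers the model structure to a coreflective subcategory and applies the Principle again, which gives a zig-zag of equivalences. Finally, it finds the bifibrant objects by changing to a second set of cells and studying the localizing subcategory they generate. The sequel~\cite{torsion2} treats Balmer spectra of any finite dimension using $\infty$-categories: it first establishes the adelic model and then takes iterated cofibres. None of these steps is needed for the one-step theorem. We also do without the general existence theorems for Bousfield localizations of model categories, because the one new factorization required for $\C_t$ is obtained by attaching a single cone.

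Several ingredients are borrowed. The functor $(-)_\tors$, the description of its right adjoint as a fibre, and the observation that this fibre recovers $X$ come from~\cite[\S7.4]{torsion1}. Splicing maps $V\to T$ appear as the `Zariski data' of~\cite[8.8]{torsion1}. Rebuilding a stable category from arrows between two orthogonal pieces is familiar from the theory of recollements; see~\cite[\S A.8]{HA} and~\cite{AMGR,BarwickGlasman}. Lemma~\ref{lem:monoids} is well known: for the invariance of torsion under completion see~\cite{Greenlees01}, and for the use of endomorphism objects to produce rings see~\cite{Dwyer,DwyerGreenlees}. Proposition~\ref{prop:exists} is in the spirit of the dual of Bousfield--Friedlander localization~\cite[Appendix A]{BF}. We include proofs of everything we use from this list. The contribution here is to derive the whole theorem, at the level of model categories, from the square~\eqref{eq:square}. The application to circle-equivariant spectra in~\cite[\S10]{torsion1} needs separate formality arguments, which we do not revisit.

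\subsection*{Conventions}
Modules are left modules. The symbols $\otimes$ and $\uHom$ denote the point-set functors in $\C$ and the derived functors in $h\C$. Kernels and quotients are strict. Numbered references to~\cite{torsion1} follow the arXiv version.

\section{Localization and completion in stable model categories}
We state our assumptions, and then construct the monoids over which the model is defined.

\subsection{Model categories}
\begin{hyp}\label{hyp}
Throughout, $\C$ is a proper, stable, symmetric monoidal model category with cofibrant unit, to which~\cite[4.1]{SS} applies: it is cofibrantly generated, with the usual smallness conditions, and satisfies the monoid axiom. We fix a set $\G$ of cofibrant objects, closed up to equivalence under $\Sigma^{\pm1}$, such that the functors $[G,-]$ for $G\in\G$ jointly detect isomorphisms in $h\C$.
\end{hyp}

The cited theorem says that monoids in $\C$, and modules over any monoid, form model categories whose weak equivalences and fibrations are those of $\C$. It also says that the unit map of a cofibrant monoid is a cofibration in $\C$.

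By stability, homotopy pullback squares and homotopy pushout squares in $\C$ are the same thing~\cite[7.1.12]{Hovey}; we call them \emph{bicartesian}. A sequence $X\to Y\to Z$ with zero composite is a \emph{fibre sequence} if the square it forms with $0$ is bicartesian. We use three standard properties of proper stable model categories; see~\cite[Chapter 13]{Hirschhorn} and~\cite[Chapter 7]{Hovey}.
\begin{itemize}
\item[(F1)] Pullbacks along fibrations and pushouts along cofibrations are bicartesian. In particular, a fibration forms a fibre sequence with its kernel, and a cofibration forms one with its quotient.
\item[(F2)] A map is a weak equivalence if and only if its homotopy fibre is trivial. A square is bicartesian if and only if it induces a weak equivalence between the homotopy fibres of its rows, and likewise for its columns.
\item[(F3)] The vertexwise homotopy fibres of a map of bicartesian squares form a bicartesian square. Hence such a map is a weak equivalence at all four vertices if it is one at three of them.
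\end{itemize}

\subsection{Local and torsion objects}
Fix a triangle $\Gamma\1\to\1\to L\1$ in $h\C$ with $\Gamma\1\otimes L\1\simeq0$. Put
\[
\Gamma X=\Gamma\1\otimes X,\qquad LX=L\1\otimes X,\qquad \Lambda X=\uHom(\Gamma\1,X).
\]
We say that $X$ is \emph{local} if $\Gamma X\simeq0$, and \emph{torsion} if $LX\simeq0$, or equivalently if $\Gamma X\to X$ is an isomorphism. Both classes are thick tensor ideals, and an object lying in both is zero.

\begin{ex}\label{ex:family}
Suppose $h\C$ is rigidly-compactly generated and $\K$ is a set of compact objects. By the theory of finite localizations~\cite[3.3.3, 3.3.5]{HPS}, there is a triangle as above whose torsion objects form the localizing tensor ideal generated by $\K$, and $\Lambda$ is the homological localization at $\bigoplus_{K\in\K}K$. The functors of~\cite{torsion1} arise when $\K$ consists of Koszul objects for a specialization closed set of Balmer primes. The standing assumptions of that paper include Hypothesis~\ref{hyp}.
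\end{ex}

\begin{lem}\label{lem:monoids}
The maps $\1\to L\1$ and $\1\to\Lambda\1$ are represented by cofibrations in $\C$ which are the unit maps of monoids. For any such choice of monoids:
\begin{itemize}
\item[(a)] every $L\1$-module is local;
\item[(b)] if $X$ is cofibrant and torsion, then $X\to\Lambda\1\otimes X$ is a weak equivalence.
\end{itemize}
\end{lem}
\begin{proof}
Since $L\1\to LL\1$ is invertible, any map $\Gamma X\to L\1$ in $h\C$ factors through $L\Gamma X\simeq0$. Thus $\uHom(\Gamma\1,L\1)\simeq0$, and the triangle gives isomorphisms under $\1$
\[
\uHom(L\1,L\1)\xrightarrow{\ \sim\ }\uHom(\1,L\1)=L\1,\qquad
\uHom(\Gamma\1,\Gamma\1)\xrightarrow{\ \sim\ }\uHom(\Gamma\1,\1)=\Lambda\1 .
\]
Each source is represented by the endomorphism monoid of a bifibrant object of $\C$, which we may replace by a cofibrant monoid.

For (a), an $L\1$-module $V$ is a retract of $LV$ in $h\C$. For (b), the homotopy fibre of $\1\to\Lambda\1$ is represented by the $L\1$-module $\uHom(L\1,\1^f)$, where $\1^f$ is a fibrant replacement of $\1$. This is local by (a), so its derived tensor product with $X$ is both local and torsion, and hence zero.
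\end{proof}

From now on $L\1$ and $\Lambda\1$ denote any monoids as in the lemma, commutative or not. As in~\cite[\S7.2, \S7.3]{torsion1}, the monoid $L\Lambda\1$ is their tensor product $\Lambda\1\otimes L\1$. We write $C=L\1/\1$ for the quotient of the unit map, which is a cofibrant model of $\Sigma\Gamma\1$.

\section{The pre-torsion model}
In this section we describe $\cP$ and its adjunction with $\C$, and determine the cellular equivalences.

\subsection{Diagrams of modules}
For an $L\1$-module $V$, the $\Lambda\1$-module $L\Lambda\1\otimes_{L\1}V$ is isomorphic to $\Lambda\1\otimes V$. A $\Lambda\1$-linear map from it to $T$ is therefore the same as a map $V\to T$ in $\C$. So the category of extended pre-torsion objects of~\cite[8.1]{torsion1} may be defined as follows.

\begin{defn}
An object of $\cP$ is a map $\beta\colon V\to T$ in $\C$ from an $L\1$-module to a $\Lambda\1$-module. A morphism is a commutative square~\eqref{eq:square} whose columns are module maps. An object is of \emph{torsion type} if $T$ is torsion.
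\end{defn}

Limits and colimits in $\cP$ are formed componentwise in $\C$. The functor $\Lambda\1\otimes-\colon\Mod{L\1}\to\Mod{\Lambda\1}$ has right adjoint $\uHom(L\1,-)$, which is right Quillen because $L\1$ is cofibrant. Hence $\cP$ has the diagram injective model structure~\cite[3.1(ii)]{GSdiagrams}. Its weak equivalences and cofibrations are the maps whose two components are such as module maps, and~\eqref{eq:square} is a fibration when
\[
T\longrightarrow T'\qquad\text{and}\qquad V\longrightarrow V'\times_{\uHom(L\1,T')}\uHom(L\1,T)
\]
are fibrations. This is the structure called \texttt{dimp} in~\cite{torsion1}. (There one also tests the component $L\Lambda\1\otimes_{L\1}V$. As extension of scalars is left Quillen, doing so changes neither the cofibrations nor the acyclic cofibrations.)

It follows that both components of a fibration are fibrations in $\C$. Moreover, if $(\beta\colon V\to T)$ is fibrant, then $\beta$ is a fibration in $\C$. Indeed it is the composite $V\to\uHom(L\1,T)\to T$, and the second map is a fibration because $\1\to L\1$ is a cofibration and $T$ is fibrant.

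\subsection{The adjunction}
Define $(-)_\tors\colon\C\to\cP$ and $\R\colon\cP\to\C$ by
\[
X_\tors=(L\1\otimes X\longrightarrow\Lambda\1\otimes C\otimes X),\qquad \R(\beta\colon V\to T)=\ker\beta ,
\]
where the map defining $X_\tors$ is induced by $L\1\to C$ and the unit of $\Lambda\1$.

\begin{lem}\label{lem:adjunction}
These functors form a Quillen adjunction $(-)_\tors:\C\rightleftarrows\cP:\R$. If $X$ is cofibrant, then $X_\tors$ is of torsion type and $X\to L\1\otimes X\to\Lambda\1\otimes C\otimes X$ is a fibre sequence.
\end{lem}
\begin{proof}
A map $X_\tors\to(\beta\colon V\to T)$ amounts to an $L\1$-linear map $u\colon L\1\otimes X\to V$ together with a factorization of $\beta u$ in $\C$ through $C\otimes X=(L\1\otimes X)/X$. This factorization exists exactly when $\beta u$ is zero on $X$, and it is then unique. Since $u$ corresponds to an arbitrary map $X\to V$, the data amount to a map $X\to\ker\beta$. The adjunction is Quillen because the two free module functors and $C\otimes-$ are left Quillen.

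If $X$ is cofibrant, then $X\to L\1\otimes X\to C\otimes X$ is a fibre sequence by (F1). Its last term is cofibrant and torsion, so Lemma~\ref{lem:monoids}(b) gives the remaining claims.
\end{proof}

\subsection{Cellular equivalences}
A map $f$ in $\cP$ is a \emph{cellular equivalence} if the map of homotopy function complexes $\map(G_\tors,f)$ is a weak equivalence for all $G\in\G$. The next result is the heart of the proof.

\begin{prop}\label{prop:key}\leavevmode
\begin{itemize}
\item[(a)] A map in $\cP$ is a cellular equivalence if and only if its square~\eqref{eq:square} is bicartesian.
\item[(b)] Let $X\in\C$ be cofibrant and $Y\in\cP$ be fibrant. A map $X_\tors\to Y$ is a cellular equivalence if and only if its adjoint $X\to\R Y$ is a weak equivalence.
\item[(c)] A cellular equivalence between objects of torsion type is a weak equivalence in $\cP$.
\item[(d)] If $p$ is a fibration and a cellular equivalence, then $\R p$ is an acyclic fibration.
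\end{itemize}
\end{prop}
\begin{proof}
(a) Both conditions on a map $f$ are invariant under weak equivalence, so we may assume that its source and target are fibrant. The Quillen adjunction identifies $\map(G_\tors,f)$ with $\map(G,\R f)$, so by the choice of $\G$, the map $f$ is a cellular equivalence if and only if $\R f$ is a weak equivalence. The rows of~\eqref{eq:square} are now fibrations, so $\R f$ is the map between their homotopy fibres, and (F2) applies.

(b) Write $Y=(V\to T)$. The map and its adjoint form a commutative diagram
\[
\begin{tikzcd}
X \arrow[r] \arrow[d] & L\1\otimes X \arrow[r] \arrow[d] & \Lambda\1\otimes C\otimes X \arrow[d]\\
\R Y \arrow[r] & V \arrow[r] & T.
\end{tikzcd}
\]
Its rows are fibre sequences, by Lemma~\ref{lem:adjunction} and (F1). So the right hand square is bicartesian if and only if $X\to\R Y$ is a weak equivalence.

(c) By (a), the homotopy fibres of $V\to V'$ and $T\to T'$ are equivalent. The first is local by Lemma~\ref{lem:monoids}(a) and the second is torsion, so both are zero.

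(d) The kernel $K=(V_0\to T_0)$ of $p$ is fibrant, and its components are the homotopy fibres of the columns of $p$. By (a), the fibration $V_0\to T_0$ is a weak equivalence, so $\R K\simeq0$. But $\R K$ is the kernel of the fibration $\R p$, which is therefore acyclic.
\end{proof}

\section{The torsion model}
We first check that the cellularization of $\cP$ exists, and then deduce the theorem.

\begin{prop}\label{prop:exists}
The cellular equivalences and the fibrations of $\cP$ are the weak equivalences and the fibrations of a model structure.
\end{prop}
\begin{proof}
Call a map a \emph{cellular cofibration} if it has the left lifting property against those fibrations which are cellular equivalences. This class is closed under composition and pushout. It contains the acyclic cofibrations of $\cP$ and, by Proposition~\ref{prop:key}(d), the maps $i_\tors$ for $i$ a cofibration of $\C$. Suppose a cellular cofibration $f$ is a cellular equivalence, and write $f=pj$ with $j$ an acyclic cofibration and $p$ a fibration of $\cP$. Then $p$ is a cellular equivalence, so $f$ is a retract of $j$. Thus the acyclic cofibrations are unchanged, and the only axiom left to check is that every map factors as a cellular cofibration followed by a fibration which is a cellular equivalence.

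By first factoring in $\cP$, we reduce to the case of a fibration $p\colon Y\to Z$. Let $K$ be its kernel. Choose a cofibrant replacement $X\to\R K$ and a cofibration $X\to D$ with $D\simeq0$. Define $Y'$ by the pushout on the left below, and let $Y'\to Z$ be $p$ on $Y$ and zero on $D_\tors$. We obtain a map of squares in $\cP$:
\[
\left(\begin{tikzcd}
X_\tors \arrow[r] \arrow[d] & Y \arrow[d]\\
D_\tors \arrow[r] & Y'
\end{tikzcd}\right)
\longrightarrow
\left(\begin{tikzcd}
K \arrow[r] \arrow[d] & Y \arrow[d,"p"]\\
0 \arrow[r] & Z
\end{tikzcd}\right).
\]
The components of $X_\tors\to D_\tors$ are cofibrations in $\C$, since $L\1$ and $\Lambda\1\otimes C$ are cofibrant. So by (F1) both squares are bicartesian in each component. Replacing each vertex $(V\to T)$ by its homotopy fibre gives a map of bicartesian squares in $\C$, by (F3). It is a weak equivalence at three vertices, because $X_\tors\to K$ and $D_\tors\to0$ are cellular equivalences by Proposition~\ref{prop:key}(b). It is therefore one at the fourth, which says that $Y'\to Z$ is a cellular equivalence. Factor this map in $\cP$ as an acyclic cofibration $Y'\to Y''$ followed by a fibration. Then $Y\to Y''\to Z$ is the required factorization.
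\end{proof}

\begin{defn}
The \emph{torsion model} $\C_t$ is the category $\cP$ with the model structure of Proposition~\ref{prop:exists}. In other words, it is the cellularization of $\cP$ at $\{G_\tors\mid G\in\G\}$, as in~\cite[8.3]{torsion1}.
\end{defn}

\begin{thm}\label{thm:main}
The adjunction $(-)_\tors:\C\rightleftarrows\C_t:\R$ is a Quillen equivalence. A bifibrant object $Y=(V\to T)$ of $\cP$ is bifibrant in $\C_t$ if and only if $\Gamma T\to T$ is an equivalence.
\end{thm}
\begin{proof}
The functor $\R\colon\C_t\to\C$ preserves fibrations by Lemma~\ref{lem:adjunction}, and acyclic fibrations by Proposition~\ref{prop:key}(d). Proposition~\ref{prop:key}(b) is then the definition of a Quillen equivalence.

Now let $Y$ be bifibrant in $\cP$. Choose a cofibrant replacement $X\to\R Y$, and factor its adjoint in $\cP$ as an acyclic cofibration $X_\tors\to Y^c$ followed by a fibration $q\colon Y^c\to Y$. Like $X_\tors$, the object $Y^c$ is of torsion type and is cofibrant in $\C_t$. By Proposition~\ref{prop:key}(b), $q$ is an acyclic fibration of $\C_t$.

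If $Y$ is cofibrant in $\C_t$, then $q$ has a section, so $Y$ is a retract of $Y^c$ and is of torsion type. Conversely, if $Y$ is of torsion type, then $q$ is an acyclic fibration of $\cP$ by Proposition~\ref{prop:key}(c). Again $q$ has a section, so $Y$ is a retract of $Y^c$ and is cofibrant in $\C_t$.
\end{proof}

We close with two remarks on the choices involved.

\begin{rem}
The only properties of the monoid $\Lambda\1$ that we used are Lemma~\ref{lem:monoids}(b) and, in Proposition~\ref{prop:exists}, cofibrancy in $\C$. The proof therefore also covers non-cofibrant models of $\Lambda\1$, provided that $\Lambda\1\otimes X$ has the derived homotopy type for cofibrant $X$ and that the cellularization exists, as is understood in~\cite{torsion1}. Furthermore, one may replace $\Lambda\1$ by any monoid $B$, cofibrant in $\C$, for which $\Gamma\1\to\Gamma B$ is an equivalence. The choice $B=\1$ gives the Zariski torsion model, and the choice $B=\Lambda\1$ gives the adelic one.
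\end{rem}

\begin{rem}
By Proposition~\ref{prop:key}(a), the model category $\C_t$ does not depend on $\G$. In Example~\ref{ex:family} we may thus use the generators $LG$ and $K\otimes G$, for $G\in\G$ and $K\in\K$. Up to equivalence and suspension, the corresponding cells are
\[
(L\1\otimes G\to0)\qquad\text{and}\qquad(0\to\Lambda\1\otimes K\otimes G),
\]
which are the ones used for the algebraic models of~\cite[\S9]{torsion1}. The proof of~\cite[8.7]{torsion1} treats these cells as compact, but those of the first kind need not be compact in $h\cP$. Indeed, $(-)_\tors\colon h\C\to h\cP$ is fully faithful and preserves sums, while $L\1=\Q$ is not compact in the derived category of $\Z_{(p)}$. Theorem~\ref{thm:main} shows that the statement of~\cite[8.7]{torsion1} is unaffected.
\end{rem}

\end{document}
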